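# The exchange rate between space and time in causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianco-Martinez and Baptista proposed that an influence of $X$ on $Y$ can be recognised by observing $Y$ for longer, or more precisely, than $X$. They introduced the causal mutual information (CaMI) to measure it. We determine how much longer and how much more precisely. For smooth deterministic networks on any directed graph, we prove a leading-order formula for the joint entropy of finely quantised records with different resolutions and lengths. It gives CaMI, the transfer entropy and the directionality index in closed form. It also gives a necessary and sufficient condition for the record of $Y$ to contain that of $X$. This condition detects directed paths even in the presence of hidden common drivers. The directionality index does not, and we find when it points the wrong way.

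## Introduction

**A driven system carries a copy of its driver's past, but an observer can read that copy only to a certain depth. A finer instrument reads deeper. So does a longer record, because chaos brings small differences up to the measured scale. A weak link makes the copy harder to read. This work shows that the three effects add on a logarithmic scale, separately for each Lyapunov exponent of the network. For each exponent that two records have in common, they share the smaller of their two depths. The spatial and temporal signatures of causality, and the situations in which they mislead, all follow from this rule.**

Granger's notion of causality [1] was put in informational form by Schreiber's transfer entropy [2]. Bianco-Martinez and Baptista [3] defined CaMI as the mutual information between a short record of $X$ and a longer record of $Y$, and showed that it is a transfer entropy plus a mutual information. From computations on two logistic maps, they argued that a longer or a finer observation of $Y$ reveals the arrow $X\to Y$. They gave no formula for CaMI in terms of the dynamics, and no condition under which the inferred arrow is correct.

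That a driven variable determines its driver is the basis of state-space methods [4–6], whose reach is the transitive closure of the graph [7]. Dimensions of delay embeddings have been used to identify drivers, including hidden ones [8,9]. Without quantisation, deterministic transfer entropy is typically zero or infinite, and Bian and Bollt [10] conjectured a formula for one step at one resolution. Smirnov [11] showed on benchmark systems that imperfect observation can produce spurious transfer entropy exceeding the true one.

The picture of chaos as a flow of digits is due to Shaw [12]; see also [13]. Olbrich, Hegger and Kantz [14] observed that distant sites of a weakly coupled lattice become visible at powers of the coupling. The closest rigorous results concern Bowen balls with exponentially small radius, introduced by Ben Ovadia and Rodriguez-Hertz [15]. For hyperbolic measures, Dong and Qiao [16] and Zhu [17] proved that such a ball, of length $n$ and radius $e^{-rn}$, has measure $e^{-n(h+r\dim)+o(n)}$. That formula concerns the full state at one resolution and one length, whereas CaMI compares unequal observations of different nodes.

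Here we treat any finite number of such observations. For identical expanding maps with a weak coupling $\alpha$ and Lyapunov exponent $\lambda$, the outcome is simple. To leading order, a record of $Y$ with cell width $\varepsilon_Y$ and length $L_Y$ contains a record of $X$ exactly when

$$\log\frac{\varepsilon_X}{\varepsilon_Y}+\lambda\,(L_Y-L_X)\ \ge\ d(X,Y)\log\frac1\alpha , \tag{1}$$

where $d(X,Y)$ is the length of the shortest directed path from $X$ to $Y$. The general law also covers fixed couplings of any strength, critical points, and zero or negative exponents. Its consequence for transfer entropy extends to fractal attractors that obey Pesin's formula.

## I. Coupled maps

### A. Fixed and weak coupling

The state is $z=(x_1,\dots,x_N)$, each coordinate lying on a line or a circle, and $z(t)=F^t(z)$. The component $F_j$ depends only on $x_j$ and on those $x_k$ for which $k\to j$ is an edge of a directed graph. The set $\mathrm{An}(v)$ of *ancestors* of $v$ consists of $v$ and all nodes with a directed path to $v$. We say that $X$ *drives* $Y$ if $X\in\mathrm{An}(Y)$.

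Norms are maximum norms, logarithms are natural, and $\lambda^+=\max(\lambda,0)$. Limits are taken as a scale parameter $n$ tends to infinity. We work in two settings.

**Setting A (fixed coupling).** $F$ is a fixed $C^2$ map. The measure $\mu$ is an ergodic invariant probability with compact support, and $\log|\det DF|$ is integrable. The *blocks* $K$ are the strongly connected components of the graph. Products of the matrices $A_K=\partial F_K/\partial z_K$ along orbits have $|K|$ Lyapunov exponents, which we label $\lambda_j$, $j\in K$, in any order. Every edge has *cost* $c_{kj}=0$.

**Setting B (weak coupling).** All coordinates lie on circles, and

$$F_j(z)=f_j(x_j)+\sum_{k\to j}\alpha_{kj}\,g_{kj}(x_k,x_j),\qquad \alpha_{kj}=e^{-na_{kj}}. \tag{2}$$

The numbers $a_{kj}>0$ and the $C^2$ functions $f_j,g_{kj}$ are fixed, and $|f_j'|>1$. A $C^2$ expanding map of the torus has a unique absolutely continuous invariant probability. It is ergodic, and its density is bounded in terms of the expansion rate and the $C^2$ norm [18]. We take this measure as $\mu$, so its density is bounded uniformly for large $n$. The blocks are single nodes, $\lambda_j$ is the Lyapunov exponent of $f_j$, and the cost of an edge is $c_{kj}=\log(1/\alpha_{kj})$.

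In both settings, $c(j,v)$ is the least total cost of a path from $j$ to $v$, with $c(v,v)=0$. Any union of ancestor sets is itself a network in the same setting, with the same exponents.

### B. Observability

Fix $m\ge N$ and consider the matrix

$$M_v(z)=\Big[e^{c(j,v)}\,\frac{\partial x_v(t)}{\partial x_j(0)}\Big]_{0\le t<m,\ j\in\mathrm{An}(v)}.$$

By the chain rule, each entry is a sum over walks from $j$ to $v$ that at every step either wait or jump along an edge. In Setting B each jump carries a factor $\alpha_{kj}$. Hence $M_v$ is Lipschitz uniformly in $n$, and it converges uniformly to a matrix $M_v^\infty$ in which only the cheapest paths survive.

We call $v$ *observable* if $M_v$ has full column rank $\mu$-almost everywhere (Setting A), or if $M_v^\infty$ has full column rank Lebesgue-almost everywhere (Setting B). This is weaker than asking for a delay embedding, and it holds in standard models on every graph.

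**Proposition 1.**

(i) *In Setting B, let $f_j(x)=q_jx$ with integers $q_j\ge2$, and let $g_{kj}=\sin 2\pi x_k$. Then every node is observable.*

(ii) *Consider the logistic network of [3], $F_j=(1-\alpha)f(x_j)+(\alpha/d_j)\sum_{k\to j}f(x_k)$. Here $f(x)=rx(1-x)$ with $r>0$, $d_j$ is the in-degree, and $F_j=f(x_j)$ if $d_j=0$. For all but finitely many $\alpha$, every compactly supported, ergodic, absolutely continuous invariant measure fits Setting A, with every node observable.*

*Proof.* In case (ii), multiply the derivative $\partial x_v(t)/\partial x_j(0)$ by $\alpha^{-d(j,v)}$. The resulting matrix is polynomial in $(\alpha,z)$. Call its value at $\alpha=0$ also $M_v^\infty$.

Order $\mathrm{An}(v)$ as $j_0=v,j_1,\dots$ by nondecreasing cost, using path length as the cost in case (ii). We show by induction that the minor of $M_v^\infty$ with rows $0,\dots,p$ and columns $j_0,\dots,j_p$ is not identically zero. For $p=0$ it equals 1.

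Put $j=j_p$. A cheapest path passes only through earlier nodes, so only the last column depends on $x_j$. Let $h\le p$ be the least number of edges in a cheapest path from $j$. A walk leaving $j$ at time $s$ depends on $x_j$ through $\cos(2\pi q_j^sx_j)$ in case (i), and through $(f^{s+1})'(x_j)$ in case (ii). The degree of this factor, trigonometric or algebraic, increases strictly with $s$.

The largest value $s=p-h$ occurs only in row $p$, for walks that then jump at every step. Their remaining factors have a positive sum at $z=0$. The coefficient of highest degree in the minor is a nonzero multiple of this sum times the preceding minor. This completes the induction.

A nonzero analytic function vanishes only on a null set, which gives (i). In (ii), both the observability determinant and $\det DF$ are nonzero polynomials in $(\alpha,z)$. They are therefore nonzero almost everywhere for all but finitely many $\alpha$.

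It remains to check integrability. An invariant density $\phi$ satisfies $\phi(Fz)|\det DF(z)|\ge\phi(z)$. The Birkhoff sums of $\log|\det DF|$ are thus at least $\log\phi(z)-\log\phi(F^tz)$, which is bounded in probability. Since $\log|\det DF|$ is bounded above, the ergodic theorem forces its integral to be nonnegative. ∎

## II. Partitions, symbolic records and informational quantities

### A. Records

Partition the coordinate $x_v$ into intervals of width $\varepsilon$. The *record* $R=(v,\varepsilon,L)$ lists the intervals visited by $x_v(0),\dots,x_v(L-1)$, where $z$ has law $\mu$. The width and the length depend on $n$. For $j\in\mathrm{An}(v)$, define the *precision* and the *depth* of $R$ at $j$ by

$$u_j(R)=\log\frac1\varepsilon-c(j,v),\qquad D_j(R)=u_j(R)+\lambda_j^+L. \tag{3}$$

All records are assumed to satisfy two conditions, for some constants $\gamma>0$ and $C\ge2$.

* **(H1)** The node $v$ is observable, $m\le L\le Cn$, and $\gamma n\le u_j(R)\le Cn$ for all $j\in\mathrm{An}(v)$.
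* **(H2)** The probability that $x_v$ lies within $\varepsilon n^{-2}$ of a cell boundary tends to zero.

Condition (H2) is automatic in Setting B, and in Setting A when $\mu$ is absolutely continuous. For any $\mu$ it holds for almost every sequence of grid offsets, because the average of that probability over offsets is $2n^{-2}$, which is summable.

A *family* $S$ is a fixed finite number of records. We also regard it as a partition, with Shannon entropy $H(S)$. Its *total depth* is

$$G(S)=\sum_j\ \max_{R\in S}D_j(R). \tag{4}$$

The sum runs over the ancestors of the observed nodes. The maximum runs over the records whose node has $j$ as an ancestor.

### B. Informational quantities

Write $X_L=(X,\varepsilon_X,L)$ and $Y_L=(Y,\varepsilon_Y,L)$. After a shift of the time origin, the quantities of [3] are

$$\mathrm{CaMI}_{X\to Y}=MI(X_L;Y_{2L}),\qquad T_{X\to Y}=\mathrm{CaMI}_{X\to Y}-MI(X_L;Y_L),$$

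$$DI=\mathrm{CaMI}_{X\to Y}-\mathrm{CaMI}_{Y\to X}=T_{X\to Y}-T_{Y\to X}.$$

Thus $T_{X\to Y}$ is the transfer entropy with $L$ past and $L$ future symbols.

## III. The geometry of causality

The causal bubbles of [3] show how observing $Y$ confines the state of $X$. We now measure this confinement. In Lemmas 1–4 the network is restricted to the ancestors of the nodes observed by $S$.

### A. Typical orbits

Let $\sigma_v(z)=\min_{|y|=1}|M_v(z)y|$.

**Lemma 1.** *There are numbers $0\le\theta_n=o(n)$ and sets $\Gamma_n\subset\operatorname{supp}\mu$, with $\mu(\Gamma_n)\to1$, such that every $z\in\Gamma_n$ has the following properties.*

(a) *For each block $K$ there are matrices $P_K(t)$, $0\le t\le Cn$, with*

$$\|P_K(t)^{\pm1}\|\le e^{\theta_n},\qquad P_K(t+1)^{-1}A_K(z(t))P_K(t)=\operatorname{diag}(e^{\lambda_j})_{j\in K}.$$

(b) *For each observed node $v$, we have $\sigma_v(z)\ge1/n$, and $\sigma_v(z(t))<1/n$ for at most $\theta_n$ times $t\le Cn$.*

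*Proof.* In Setting A, $DF$ is block triangular and each $\log|\det A_K|$ is bounded above, so each is integrable. Let $A_K^{(t)}$ be the product along the first $t$ steps. Oseledets' theorem [19] gives, almost everywhere, a measurable basis $(e_j)$ with

$$|A_K^{(t)}e_j|=e^{\lambda_jt+o(t)},\qquad |\det A_K^{(t)}|=e^{t\sum_{j\in K}\lambda_j+o(t)}.$$

Let $P_K(t)$ have columns $e^{-\lambda_jt}A_K^{(t)}e_j$. This is Lyapunov's classical reduction, and it gives the identity in (a). The norm and determinant of $P_K(t)$ are $e^{o(t)}$, so Cramer's rule bounds the norm of its inverse by $e^{o(t)}$.

In Setting B take $P_j(t)=e^{-\lambda_jt}A_j^{(t)}$. Up to $o(1)$, $\log|P_j(t)|$ is the Birkhoff sum $\Sigma_t$ of $\log|f_j'|-\lambda_j$. Any weak limit of the measures $\mu$ has bounded density and is invariant for the uncoupled map, so it is the absolutely continuous invariant measure of that map. For fixed $k$, therefore, $\mathbb E|\Sigma_k|\to k\eta_k$, where $\eta_k\to0$ by the ergodic theorem. Cutting time into pieces of length $k$ gives

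$$\limsup_n\ n^{-1}\,\mathbb E\max_{t\le Cn}|\Sigma_t|\le C\eta_k\quad\text{for every }k.$$

In both settings, then, $\max_{t\le Cn}\log\|P_K(t)^{\pm1}\|$ is $o(n)$ in probability.

Observability gives $\mu(\sigma_v<1/n)\to0$. In Setting B this also uses the density bound and the uniform convergence of $M_v$. By stationarity, the number of times counted in (b) has expectation $o(n)$. It now suffices to let $\theta_n/n$ tend to zero slowly enough. ∎

### B. From cells to tubes

Put $T_R=L_R-m$. For a block $K$, consider the records whose node is downstream of $K$ or in it, and let $T_K$ be their largest $T_R$. For $0\le t\le T_K$ define

$$u_K(t)=\max\{u_j(R):T_R\ge t\},$$

which is the same for all $j\in K$. We call the balls of the metric

$$\rho_S(z,w)=\max_K\ \max_{t\le T_K}\ e^{u_K(t)}\,|z_K(t)-w_K(t)|$$

*tubes*. Let $Q$ be a partition into cubes of side $n^{-2}$, so that $H(Q)=O(\log n)$.

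**Lemma 2.** *The following hold uniformly for $z\in\Gamma_n$ and $w\in\operatorname{supp}\mu$, when $n$ is large.*

(a) *If $z$ and $w$ lie in the same cell of $S\vee Q$, then $\rho_S(z,w)\le e^{o(n)}$.*

(b) *If $\rho_S(z,w)\le n^{-3}$, then in each record the samples of $z$ and $w$ differ by at most $\varepsilon n^{-2}$.*

*Proof.* Fix a record $(v,\varepsilon,L)$ and put $|y|_v=\max_{j\in\mathrm{An}(v)}e^{-c(j,v)}|y_j|$. Since $c(k,v)\le c_{kj}+c(j,v)$, there is a constant $\Lambda\ge1$, independent of $n$, with

$$|Fw-Fz|_v\le\Lambda|w-z|_v. \tag{5}$$

Call $t\le T_R$ *good* if $\sigma_v(z(t))\ge1/n$. Suppose that at a good time the two orbits are within $n^{-2}$ on $\mathrm{An}(v)$. Along the segment joining them, $M_v$ varies by $O(n^{-2})$. Their $m$ samples starting at time $t$ therefore differ, in maximum norm, by at least $|w(t)-z(t)|_v/2n$. In (a) these samples have the same symbols, so

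$$|w(t)-z(t)|_v\le2n\varepsilon. \tag{6}$$

Time 0 is good, and (6) holds there because of $Q$. Suppose (6) holds at all good times before $t$. The last of them is at most $\theta_n+1$ steps earlier. By (5),

$$|w_j(t)-z_j(t)|\le2n\Lambda^{\theta_n+1}e^{-u_j(R)},\qquad j\in\mathrm{An}(v). \tag{7}$$

By (H1) this is below $n^{-2}$, so (6) is restored if $t$ is good. Hence (7) holds for every $t\le T_R$ and every record, which proves (a).

In (b) we have $|w(t)-z(t)|_v\le\varepsilon n^{-3}$ for $t\le T_R$. The last $m-1$ steps multiply this by at most $\Lambda^m\le n$. ∎

### C. The volume of a tube

The next lemma is an analogue of the Bowen–Ruelle volume lemma [20] for radii that depend on the time and on the node. We prescribe each mode at the time when it is most tightly constrained. This is a boundary value problem of Shilnikov's type [21], and we evaluate its Jacobian in the manner of Hill's formula [22].

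**Lemma 3.** *For any real sequence $\kappa_n=o(n)$, uniformly in $z\in\Gamma_n$,*

$$\operatorname{vol}\{w:\rho_S(z,w)\le e^{\kappa_n}\}=e^{-G(S)+o(n)}.$$

*Proof.* **Step 1: weights.** Let $k\to j$ join different blocks $K'\ni k$ and $K\ni j$. Then $T_{K'}\ge T_K$ and $u_{K'}(t)\ge u_K(t)-c_{kj}$. Put $\omega=2\theta_n+4\log n$. We may assume the stronger inequality

$$u_{K'}(t)\ge u_K(t)-c_{kj}+\omega,\qquad t\le T_K. \tag{8}$$

To arrange it in Setting A, number the blocks increasingly in the upstream direction, and add $\omega$ times its number to each $u_K$. In Setting B, multiply the costs in (3) by $1-\omega/(n\min a_{kj})$. Either change raises the precisions by $o(n)$. This is harmless, because the lemma is asserted for every $\kappa_n=o(n)$.

Let $\hat u_K$ be the least concave majorant of $u_K$ on $\{0,\dots,T_K\}$. The function $\hat u_{K'}+c_{kj}-\omega$ is concave and majorises $u_K$, so (8) also holds for the $\hat u$.

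For $j\in K$, choose $t_j$ maximising $u_K(t)+\lambda_jt$. The line through $(t_j,u_K(t_j))$ with slope $-\lambda_j$ majorises $u_K$, hence also $\hat u_K$. Thus $\hat u_K(t_j)=u_K(t_j)$, and $t_j$ maximises the concave function $\hat u_K(t)+\lambda_jt$. Consequently

$$\hat u_K(t)+\lambda_jt\le\hat u_K(s)+\lambda_js\quad\text{whenever $s$ lies between $t_j$ and $t$.} \tag{9}$$

Maximising first over $t\le T_R$ and then over $R$ gives

$$\sum_j\big(u_K(t_j)+\lambda_jt_j\big)=G(S)+o(n). \tag{10}$$

**Step 2: the boundary value problem.** Put $\xi_K(t)=P_K(t)^{-1}(w_K(t)-z_K(t))$ for $t\le T_K$. The orbit equations become

$$\xi_j(t+1)=e^{\lambda_j}\xi_j(t)+\nu_{j,t}(\xi),\qquad j\in K,\ t<T_K. \tag{11}$$

Here $\nu(0)=0$, and $\nu_{j,t}$ depends only on the coordinates at time $t$ of $K$ and its parent blocks. The system is closed because $T_{K'}\ge T_K$.

Work on the convex set $U$ of sequences whose entries are all smaller than $e^{-\gamma n/2}$ in modulus. On $U$, the derivative of $\nu_{j,t}$ is $O(e^{3\theta_n-\gamma n/2})$ with respect to its own block, and $O(e^{2\theta_n-c_{kj}})$ with respect to a parent block. Use the norm

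$$\|\xi\|=\max_{K,t}e^{\hat u_K(t)}|\xi_K(t)|$$

for both $\xi$ and $\nu$. Then (8) gives $\|D\nu\|=O(n^{-4})$ on $U$.

Define

$$(\mathcal G\nu)_j(t)=\begin{cases}\ \ \sum_{s=t_j}^{t-1}e^{\lambda_j(t-1-s)}\nu_{j,s},&t\ge t_j,\\[2pt] -\sum_{s=t}^{t_j-1}e^{\lambda_j(t-1-s)}\nu_{j,s},&t<t_j.\end{cases}$$

By (9), $\|\mathcal G\|=O(n)$. Hence $\|\mathcal G\,D\nu\|\le n^{-2}$ on $U$ for large $n$. Equation (11) with boundary data $b_j=\xi_j(t_j)$ is equivalent to

$$\xi=\eta+\mathcal G\nu(\xi),\qquad\eta_j(t)=e^{\lambda_j(t-t_j)}b_j. \tag{12}$$

In particular, $b$ determines at most one solution in $U$.

**Step 3: the Jacobian.** For an arbitrary sequence $\xi\in U$, let $E(\xi)$ be the left side of (11) minus the right side. Put $\Theta(\xi)=(b,E(\xi))$, and let $\Theta_0$ be the same map with $\nu=0$. Then

$$\Theta(\xi)=\Theta_0\big(\xi-\mathcal G\nu(\xi)\big).$$

The sequence space has dimension $O(n)$, and all eigenvalues of $\mathcal G\,D\nu$ have modulus at most $n^{-2}$. Therefore $|\det D\Theta|=(1+o(1))|\det\Theta_0|$.

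The change of variables $\xi\mapsto(\xi(0),E(\xi))$ is triangular in time, with unit diagonal. So at a solution of (11), $|\det D\Theta|$ is the Jacobian of the map $\xi(0)\mapsto b$ along solutions. For $\nu=0$ this Jacobian is $\exp\sum_j\lambda_jt_j$. We conclude that

$$\Big|\det\frac{\partial b}{\partial\xi(0)}\Big|=(1+o(1))\exp\sum_j\lambda_jt_j. \tag{13}$$

**Step 4: the volume.** A point of the tube gives a solution in $U$ with $|b_j|\le e^{\kappa_n+\theta_n-u_K(t_j)}$.

Conversely, let $s=\frac12e^{\kappa_n-\theta_n}$ and suppose $|b_j|\le s\,e^{-u_K(t_j)}$ for all $j$. Then $\|\eta\|\le s$ by (9). The right side of (12) is a contraction of the ball $\|\xi\|\le2s$ into itself, and this ball lies in $U$. The fixed point is the orbit of a point of the tube.

The tube is thus mapped injectively onto a set lying between two boxes, each of volume $\exp(-\sum_ju_K(t_j)+o(n))$. Divide by (13), note that $|\det P_K(0)|=e^{o(n)}$, and use (10). ∎

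### D. The entropy of a family of records

**Lemma 4.** *Always $H(S)\le G(S)+o(n)$. If $S'$ is obtained by lengthening records of $S$, then*

$$H(S')-H(S)\le G(S')-G(S)+o(n).$$

*Proof.* In each cell of $S\vee Q$, choose a maximal set of points of $\Gamma_n$ whose mutual $\rho_{S'}$-distances exceed $n^{-3}$. Call them centres. Their $\rho_{S'}$-balls of radius $n^{-3}/2$ are disjoint. Since $\rho_S\le\rho_{S'}$, Lemma 2(a) puts these balls inside one $\rho_S$-tube of radius $e^{o(n)}$. By Lemma 3, each cell has at most $e^{G(S')-G(S)+o(n)}$ centres.

Given $S$, we describe $S'$ as follows. Specify the cell of $Q$, and whether the point lies in $\Gamma_n$. This takes entropy $O(\log n)$. If the point lies in $\Gamma_n$, name a centre within distance $n^{-3}$. This takes entropy at most $G(S')-G(S)+o(n)$.

By Lemma 2(b), each symbol then differs from that of the centre by $-1$, $0$ or $1$. By (H2) and stationarity, the difference is nonzero with probability $o(1)$, so it has entropy $o(1)$. There are $O(n)$ symbols.

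The complement of $\Gamma_n$ contributes $o(n)$, because $S'$ has only $e^{O(n)}$ cells. Indeed, the support can be cut into $e^{O(n)}$ pieces on each of which every sample varies by less than a cell width, and so takes at most two symbols.

This proves the second inequality. The first follows in the same way, by packing $\rho_S$-balls into a fixed bounded neighbourhood of the support. ∎

In Setting A, define the *Pesin defect* $\Delta=\sum_j\lambda_j^+-h_\mu(F)$, where $h_\mu$ is the Kolmogorov–Sinai entropy. It is nonnegative [23], and it vanishes for SRB measures of $C^2$ diffeomorphisms [24].

**Theorem 1 (space-time law).**

(a) *In Setting B, and in Setting A with $\mu$ absolutely continuous, every family satisfies*

$$H(S)=G(S)+o(n).$$

(b) *In Setting A with arbitrary $\mu$, suppose every node is an ancestor of an observable node. Let $S_0$ be $S$ with every record cut to $m$ symbols, and let $L_*$ be the greatest length in $S$. Then*

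$$-o(n)\le\big[G(S)-G(S_0)\big]-\big[H(S)-H(S_0)\big]\le L_*\Delta+o(n).$$

*Proof.* (a) The upper bound is Lemma 4. For the lower bound, regard the cells of $S\vee Q$ as subsets of the support. Cells whose measure exceeds $n$ times their volume have total volume at most $1/n$, hence total measure $o(1)$. By Lemmas 2 and 3, every other cell meeting $\Gamma_n$ has measure at most $e^{-G(S)+o(n)}$. These cells carry measure $1-o(1)$, and $G(S)=O(n)$. Thus $H(S\vee Q)\ge G(S)-o(n)$, and removing $Q$ changes the entropy by $O(\log n)$.

(b) The left inequality is Lemma 4. For the right one, suppose first that every node is an ancestor of a node observed by $S$. Let $S_*$ be $S$ with all lengths raised to $L_*$, and put $T=L_*-m$. Lemma 4 gives

$$G(S)-H(S)\le G(S_*)-H(S_*)+o(n),$$

so it suffices to treat $S_*=\bigvee_{t=0}^TF^{-t}S_0$. Conditional block entropies decrease to the entropy rate, and therefore

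$$H(S_*)-H(S_0)\ge T\,h_\mu(F,S_0),\qquad G(S_*)-G(S_0)=T\sum_j\lambda_j^+.$$

It remains to show that $\liminf_n h_\mu(F,S_0)\ge h_\mu(F)$.

Fix a finite partition $\mathcal P$ whose boundary has measure zero, and let a superscript $(n)$ denote the join over $n$ steps. Apply Lemma 2(a) to the family $S_0^{(n)}$. Two points of its set $\Gamma_n$ in the same cell of $S_0^{(n)}\vee Q$ stay within $e^{-\gamma n/2}$ for $n$ steps. A representative of each cell therefore predicts each $\mathcal P$-symbol with error probability $o(1)$. Fano's inequality gives $H(\mathcal P^{(n)}\mid S_0^{(n)})=o(n)$, and hence

$$h_\mu(F,\mathcal P)\le h_\mu(F,S_0)+\tfrac1nH(\mathcal P^{(n)}\mid S_0^{(n)})=h_\mu(F,S_0)+o(1).$$

The supremum of the left side over such $\mathcal P$ is $h_\mu(F)$.

For a general $S$, add a family $W$ with one record at each observable node, of length $m$ and width about $e^{-\gamma n/2}$, on grids satisfying (H2). These records are shallower than those of $S_0$, so

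$$G(S\cup W)-G(S_0\cup W)=G(S)-G(S_0).$$

Moreover $H(S\mid S_0)\ge H(S\mid S_0,W)=H(S\cup W)-H(S_0\cup W)$. The case already proved, applied to $S\cup W$, finishes the proof. ∎

## IV. Causal mutual information

### A. CaMI and the causal cone

Let $R_X=(X,\varepsilon_X,L_X)$ and $R_Y=(Y,\varepsilon_Y,L_Y)$. Let $\mathcal C=\mathrm{An}(X)\cap\mathrm{An}(Y)$ be the set of common ancestors. CaMI is the case $L_Y=2L_X$ of the following theorem.

**Theorem 2.** *Under the hypotheses of Theorem 1(a),*

$$MI(R_X;R_Y)=\sum_{j\in\mathcal C}\min\{D_j(R_X),D_j(R_Y)\}+o(n). \tag{14}$$

*The ratio $MI(R_X;R_Y)/H(R_X)$ tends to 1 if and only if $X$ drives $Y$ and, for every $j\in\mathrm{An}(X)$,*

$$\log\frac{\varepsilon_X}{\varepsilon_Y}+\lambda_j^+(L_Y-L_X)\ \ge\ c(j,Y)-c(j,X)-o(n). \tag{15}$$

*If $X$ does not drive $Y$, then $H(R_X\mid R_Y)\ge\log(1/\varepsilon_X)-o(n)$ for every admissible $R_Y$.*

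*Proof.* Apply Theorem 1(a) to $R_X$, to $R_Y$ and to the pair. The identity $a+b-\max(a,b)=\min(a,b)$ gives (14). In the same way,

$$H(R_X\mid R_Y)=\sum_{j\in\mathcal C}\big(D_j(R_X)-D_j(R_Y)\big)^++\sum_{j\in\mathrm{An}(X)\setminus\mathrm{An}(Y)}D_j(R_X)+o(n).$$

The second sum is empty if $X$ drives $Y$. Otherwise it contains the term $j=X$, which is at least $\log(1/\varepsilon_X)\ge\gamma n$. The first sum is $o(n)$ exactly when (15) holds. Finally, $H(R_X)$ is of order $n$. ∎

We call the region (15) the *causal cone*. By the triangle inequality, the largest value of $c(j,Y)-c(j,X)$ is $c(X,Y)$, attained at $j=X$. For identical maps and a common weak coupling $\alpha$, the cone therefore reduces to (1). One extra sample of $Y$ is worth a factor $e^\lambda$ in resolution, and each link between $X$ and $Y$ costs a factor $1/\alpha$.

Hidden common drivers increase (14), but they cannot make it saturate. When the common coupling $\alpha$ is known, the threshold also separates direct from mediated influence using the two records alone, a possibility raised in [3].

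### B. Transfer entropy and the directionality index

For $j\in\mathcal C$, let

$$\delta_j=\log\frac{\varepsilon_Y}{\varepsilon_X}+c(j,Y)-c(j,X).$$

This is the amount by which the record of $X$ sees node $j$ more precisely than the record of $Y$ does.

**Theorem 3.** *Under the hypotheses of Theorem 1(a),*

$$T_{X\to Y}=\sum_{j\in\mathcal C}\min\{\delta_j^+,\lambda_j^+L\}+o(n), \tag{16}$$

$$DI=\sum_{j\in\mathcal C}\operatorname{sgn}(\delta_j)\min\{|\delta_j|,\lambda_j^+L\}+o(n). \tag{17}$$

*In Setting A with arbitrary $\mu$, formula (16) holds with an additional error of at most $3L\Delta$, where $\Delta$ is the defect of $\mathrm{An}(X)\cup\mathrm{An}(Y)$. In particular, both formulas hold whenever this subnetwork obeys Pesin's formula.*

*Proof.* By (14), node $j$ contributes

$$\min\{\delta_j,\lambda_j^+L\}-\min\{\delta_j,0\}=\min\{\delta_j^+,\lambda_j^+L\}$$

to $MI(X_L;Y_{2L})-MI(X_L;Y_L)$. This gives (16). Exchanging $X$ and $Y$ changes the sign of $\delta_j$, which gives (17).

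For arbitrary $\mu$, write

$$T_{X\to Y}=\big[H(Y_{2L})-H(Y_L)\big]-\big[H(X_L,Y_{2L})-H(X_L,Y_L)\big].$$

Within each bracket the two families have the same $S_0$, so the term $H(S_0)$ cancels. By Theorem 1(b), each bracket differs from the same expression in $G$ by an amount in $[-2L\Delta,L\Delta]$, up to $o(n)$. ∎

## V. Unequal resolutions and unequal couplings

The first three cases below use doubling maps with weak sine coupling, so $\lambda=\log2$ and Proposition 1(i) applies. They hold for all records that meet the size conditions in (H1). We omit the terms $o(n)$ and write $[\delta]_L=\operatorname{sgn}(\delta)\min\{|\delta|,\lambda L\}$.

**Master and slave.** Let $X\to Y$ have strength $\alpha$. Then

$$MI=\min\Big\{\log\frac1{\varepsilon_X}+\lambda L_X,\ \log\frac\alpha{\varepsilon_Y}+\lambda L_Y\Big\},\qquad DI=\Big[\log\frac{\varepsilon_Y}{\alpha\,\varepsilon_X}\Big]_L.$$

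This proves, in the present regime, three effects seen numerically in [3]:

* At equal resolutions, $DI=\min\{\log(1/\alpha),\lambda L\}$ points from $X$ to $Y$.
* At equal lengths, $MI$ does not depend on $\varepsilon_X$ as long as $\varepsilon_X\le\varepsilon_Y/\alpha$.
* At equal lengths, assigning the finer of two widths $\varepsilon'<\varepsilon$ to $Y$ instead of $X$ raises $MI$ by $\min\{\log(1/\alpha),\log(\varepsilon/\varepsilon')\}$.

It also shows that the index reverses when $\varepsilon_Y$ falls below $\alpha\varepsilon_X$.

**Mutual coupling.** Let $X\to Y$ have strength $\alpha$ and $Y\to X$ strength $\beta$, with equal resolutions. Then

$$DI=[\log(1/\alpha)]_L-[\log(1/\beta)]_L.$$

For long records this equals $\log(\beta/\alpha)$, so the index points along the *weaker* link. The reason is that digits sent through a weaker link take longer to become visible in the receiver. More of them are therefore already known to the sender while still absent from the receiver's past.

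**A hidden driver.** Let $Z\to X$ and $Z\to Y$ have strengths $\alpha$ and $\beta$, with no other edges. At equal resolutions $DI=[\log(\alpha/\beta)]_L$, although neither observed node drives the other. The criterion of Theorem 2 correctly rejects both directions.

**Fixed coupling.** In Setting A with $\Delta=0$, every $\delta_j$ equals $\delta=\log(\varepsilon_Y/\varepsilon_X)$. If some common exponent is positive, the leading term of the index points from the more finely measured node to the other, whatever the wiring. As a function of $\delta>0$, the leading term of $T_{X\to Y}$ has corners at the values $\lambda_j^+L$. It thus determines the whole positive spectrum of the common ancestors.

A dissipative example is

$$x\mapsto2x \bmod 1,\qquad y\mapsto\tfrac13y+\sin2\pi x,$$

with the invariant measure lying over Lebesgue measure in $x$. This measure is singular, since $\det DF=2/3$. It has entropy $\log2$, so $\Delta=0$. The node $Y$ is observable because $\cos2\pi x\ne0$ almost everywhere. For $\varepsilon_Y\le2^{-L}\varepsilon_X$, Theorem 3 gives $T_{X\to Y}=o(n)$ and $T_{Y\to X}=L\log2+o(n)$. The spurious flow equals the driver's entire entropy production.

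## VI. Conclusion

We have turned the space-time principle of [3] into a quantitative law for networks of any size and wiring. Resolution, record length and coupling strength enter through one depth per Lyapunov exponent, and CaMI is the sum of the shared depths. CaMI saturates at the entropy of the record of $X$ precisely when $X$ drives $Y$ and the two observations lie in the causal cone. The difference between the two CaMI values measures something else, namely which observer sees the common ancestors more precisely.

The results are asymptotic and concern exact probabilities. They do not cover a fixed binary partition or estimation from finite data. At fixed coupling and equal resolutions they give only $DI=o(n)$, and leave its sign undetermined. For logistic networks, the existence of an absolutely continuous invariant measure remains an assumption. For the circle networks of Proposition 1(i), all dynamical hypotheses have been verified on every directed graph.
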